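\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\rn}{\mathbb{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ol}{\mathcal{O}}
\newcommand{\Oi}{\mathcal{O}_{\infty}}
\newcommand{\hg}{\hat{g}}

\begin{document}

\title[Jang's equation and positive energy in Ho\v{r}ava gravity]{On Jang's equation and the positive energy theorem for Ho\v{r}ava gravity and Einstein-aether theory}
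\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We carry out a Jang equation reduction for initial data sets whose constraint equations contain divergence terms. In every dimension $n\geq 3$ this yields a positive energy theorem for the infrared limit of Ho\v{r}ava gravity, in an explicit range of coupling constants which we show to be sharp. It also yields positivity in Einstein-aether theory with a twisting aether, on slices of small tilt. Our work removes the maximality assumption from the theorem of \cite{GJ11}.
\end{abstract}


\maketitle

\tableofcontents

\section{Introduction}\label{SecIntro}

The positive energy theorem of General Relativity states that the ADM energy \cite{ADM59} of an asymptotically flat initial data set is non-negative under the dominant energy condition. Schoen and Yau proved it in two steps. In \cite{SY79} they treated metrics of non-negative scalar curvature, which covers maximal slices. In \cite{SY81} they reduced the general case to this one by means of Jang's equation \cite{Jan78}. A proof for spin manifolds is due to Witten \cite{Wit81}. The reduction was extended to dimensions $n\leq 7$ in \cite{Eic13}, to hyperboloidal initial data in \cite{Sak21} and \cite{Lun23}, and recently to all dimensions in \cite{BW26b} and \cite{HKLZ26}, on the basis of \cite{BW26a}.

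The same question can be asked in theories of gravity with a preferred direction of time. In Einstein-aether theory \cite{JM01} this direction is a dynamical unit timelike vector field $u$, called the aether. In Ho\v{r}ava gravity \cite{Hor09}, \cite{BPS10} it is the normal of a preferred foliation, and the infrared limit of that theory is Einstein-aether theory with $u$ required to be hypersurface orthogonal \cite{Jac10}. Let $(M^n,g,K)$ be a slice orthogonal to $u$, and let $a=\nabla_uu$. In units where gravitational waves have speed one, the constraint equations of both theories are
\begin{equation}\label{EqConstraints}
\begin{split}
R_g-2\alpha\dv a-\alpha|a|^2-|K|^2+\lambda(\tr K)^2&=2\rho,\\
\dv\big(K-\lambda(\tr K)g\big)&=j,
\end{split}
\end{equation}
where $\alpha,\lambda$ are coupling constants and $\rho,j$ describe the matter. In Ho\v{r}ava gravity $a=d\log N$, with $N$ the lapse of the foliation, whereas in Einstein-aether theory $a$ need not be closed. The total energy \cite{Eli06}, \cite{Fos06}, \cite{DJ11} is
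\begin{equation}\label{EqEnergy}
E=E_{ADM}-\frac{\alpha}{(n-1)\omega_{n-1}}\lim_{R\to\infty}\int_{\{r=R\}}a(\partial_r)\,d\mu^\delta .
\end{equation}
General Relativity corresponds to $\alpha=0$ and $\lambda=1$. For $0<\alpha<\frac{n-1}{n-2}$ and $\lambda>1$ the linearization of Ho\v{r}ava gravity at flat space has positive energy.

The positive energy problem asks for which $(\alpha,\lambda)$ one has $E\geq0$ in the nonlinear theory. The classical theorem does not answer this, because the stress tensor of the aether satisfies no energy condition. Garfinkle and Jacobson \cite{GJ11} proved positivity for $n=3$ and $0\leq\alpha\leq2$ when the aether is hypersurface orthogonal and the slice is maximal, by a conformal reduction to \cite{SY79}. Positivity under additional sign conditions on the data was studied in \cite{BRS12}. Since the slice is tied to $u$, maximality is not a choice of gauge here. To our knowledge the counterpart of \cite{SY81} has remained open. We prove the following result, which shows that the answer differs from the one suggested by the maximal and the linearized cases.

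\begin{theorem}\label{ThmMain}
Let $n\geq3$, $0<\alpha<\frac{n-1}{n-2}$ and $\lambda>\frac1n$. Put $\beta=\big(1-\frac{n-2}{n-1}\alpha\big)^{1/2}$ and
\[
\lambda_*=1+\frac{(n-2)^2\alpha}{\big((n-1)\beta-1\big)^2}\quad\text{if }\alpha<\frac{n}{n-1},\qquad\lambda_*=\infty\quad\text{otherwise}.
\]
\begin{enumerate}
\item If $\lambda\geq\lambda_*$, then every aether initial data set $(M^n,g,K,a)$ with $\rho\geq|j|$ has $E\geq0$. If $\lambda>\lambda_*$ and $E=0$, then $(M^n,g)$ is Euclidean space and $K$ and $a$ vanish.
\item If $\lambda<\lambda_*$, then there are smooth, spherically symmetric aether initial data sets on $\rn^n$ with $\rho=0$, $j=0$, $a=d\log N$ and arbitrarily negative energy.
\end{enumerate}
\end{theorem}

Aether initial data sets are the asymptotically flat solutions of \eqref{EqConstraints}, see Definition \ref{DefAether}. For $n=3$ and $\lambda>1$ the condition $\lambda\geq\lambda_*$ reads
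\[
\big(\sqrt{4-2\alpha}-1\big)\sqrt{\lambda-1}\geq\sqrt{\alpha},
\]
and in all dimensions $\lambda_*=1+\alpha+\Ol(\alpha^2)$ as $\alpha\to0$. We leave aside the branch $\lambda<\frac1n$, where $|K|^2-\lambda(\tr K)^2\geq0$ and maximality plays no role.

A twisting aether has no orthogonal slices in general, and all four coupling constants $c_1,\dots,c_4$ of Einstein-aether theory then matter (see Appendix \ref{SecAppendix}). With $c_\pm=c_1\pm c_3$ and $c_+<1$, they determine
\begin{equation}\label{EqCouplings}
\begin{gathered}
\alpha=c_1+c_4,\qquad\lambda=\frac{1+c_2}{1-c_+},\qquad\kappa=\frac{(n-1)(\lambda-1)}{n\lambda-1},\\
s_0^2=\kappa\Big(\frac1\alpha-\frac{n-2}{n-1}\Big),\qquad s_1^2=\frac{1-(1-c_+)(1-c_-)}{2\alpha}.
\end{gathered}
\end{equation}
For $n=3$, the numbers $s_0$ and $s_1$ are the speeds of the scalar and vector modes relative to that of gravitational waves \cite{JM04}. The absence of gravitational \v{C}erenkov radiation essentially requires them to be at least one \cite{EMS05}. The \emph{tilt} of a spacelike hypersurface is the speed of its normal relative to $u$.

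\begin{theorem}\label{ThmTwist}
Let $n\geq3$, $c_+<1$, $\alpha>0$, $\lambda>1$, $s_0^2\geq1$ and $s_1^2\geq1$. There is $v_0>0$, depending only on $n$ and $c_1,\dots,c_4$, with the following property. If $M^n$ is an asymptotically flat slice of tilt at most $v_0$ in a vacuum solution of Einstein-aether theory, then $E\geq0$. Moreover, $E>0$ unless $\nabla u=0$ along $M^n$.
\end{theorem}

No bound on the twist, or on any other derivative, is assumed. In contrast to Theorem \ref{ThmMain}, we do not claim that these hypotheses are optimal, and we do not determine the best $v_0$.

Both results follow from a positive energy theorem for constraint equations with divergence terms, Theorem \ref{ThmGeneral}. We take the plan of its proof from the hyperboloidal reduction of Sakovich \cite{Sak21} and Lundberg \cite{Lun23}. There the ADM energy of the Jang graph differs from the energy to be estimated. The discrepancy is the flux at infinity of the divergence term in the Schoen--Yau identity, and the conformal change removes it. We add a drift term to Jang's equation so that the aether enters this divergence term, whose flux then becomes the surface integral in \eqref{EqEnergy}. To reach the sharp range we apply the equation to a multiple of the momentum tensor, with a factor depending on $\alpha$.

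Our barriers are those of \cite{SY81} and \cite{Eic13}. As in \cite{BW26b}, we keep the regularizing term in the equation and thus avoid geometric measure theory. The resulting error is handled by the shielding principle of \cite{LUY24}, expressed through umbilic initial data as in \cite{LLU23}. We have no room to spare in the conformal change, so this step needs an additional decay estimate. In the time-symmetric case, masses corrected by the flux of a vector field have been studied in \cite{BO22} and \cite{MO26}.

Section \ref{SecPrelim} contains the definitions and the modified Jang equation. We construct barriers in Section \ref{SecBarriers} and solve the regularized equation in Section \ref{SecDirichlet}. In Section \ref{SecGraph} the solution is extended to an asymptotically flat graph, which is conformally deformed in Section \ref{SecConformal}. Theorems \ref{ThmMain} and \ref{ThmTwist} are proven in Section \ref{SecPositivity}. The computations with the Einstein-aether equations are placed in the appendix.

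\section{Preliminaries}\label{SecPrelim}

\subsection{Initial data sets and their energies}

All objects are smooth. We fix $n\geq3$ and $\gamma\in(\frac{n-2}{2},n-2)$, and we abbreviate
\[
m=n-1,\qquad\nu=\frac{n-2}{n-1},\qquad\pi(k)=k-(\tr k)g .
\]
Note that $1-\nu=\frac1m$ and $2-\nu=\frac nm$. Norms, traces and divergences without a label refer to $g$, which is also used to identify vectors with $1$-forms. We write $T=\Oi(r^{-s})$ if the Cartesian components satisfy $\partial^lT=\Ol(r^{-s-l})$ for all $l\geq0$.

A connected, orientable Riemannian manifold $(M^n,g)$ without boundary is called \emph{asymptotically flat} if it is the union of a compact set and an end diffeomorphic to $\rn^n\setminus B_1(0)$, on which $g-\delta=\Oi(r^{-\gamma})$. We let $M_R=M^n\setminus\{r>R\}$. If $Y=\Oi(r^{-1-\gamma})$ is a $1$-form such that $R_g-2\dv Y$ is integrable, then the limit
\[
E(g,Y)=\frac{1}{2m\omega_{n-1}}\lim_{R\to\infty}\int_{\{r=R\}}\big(\dv^\delta g-d\tr^\delta g-2Y\big)(\partial_r)\,d\mu^\delta
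\]
exists by the divergence theorem. Here $\omega_{n-1}=|\mathbb{S}^{n-1}|$, and $E_{ADM}(g)=E(g,0)$.

\begin{definition}\label{DefAether}
An \emph{aether initial data set} $(M^n,g,K,a)$ consists of an asymptotically flat manifold, a symmetric $2$-tensor $K$ and a $1$-form $a$, both $\Oi(r^{-1-\gamma})$, such that the function $\rho$ defined by \eqref{EqConstraints} is $\Oi(r^{-s})$ for some $s>n$. Its \emph{energy} is $E=E(g,\alpha a)$.
\end{definition}

We use two known results. The first is linear theory \cite{Bar86}, \cite[Appendix A]{Lee19}. If $V=\Oi(r^{-2-\gamma})$, then $-\Delta+V$ is Fredholm of index zero between the weighted H\"older spaces $C^{2,1/2}_{-\gamma}$ and $C^{0,1/2}_{-2-\gamma}$. It is invertible when $V=0$, and solutions are $\Oi(r^{-\gamma})$ when the right hand side is $\Oi(r^{-2-\gamma})$. The second is the classical positive energy theorem, which we need only for the umbilic data $(M^n,g,\frac hmg)$.

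\begin{theorem}[\cite{SY81}, \cite{Eic13}, \cite{BW26b}, {\cite[Theorem 1.2]{HKLZ26}}]\label{ThmClassical}
Let $(M^n,g)$ be asymptotically flat with $R_g=\Oi(r^{-s})$ for some $s>n$. If
\[
R_g+\tfrac nmh^2-2|dh|\geq0
\]
for some $h\in C_c^\infty(M^n)$, then $E_{ADM}(g)\geq0$.
\end{theorem}

\begin{definition}\label{DefGeneral}
A \emph{generalized initial data set} $(M^n,g,k,Y,Z)$ consists of an asymptotically flat manifold, a symmetric $2$-tensor $k$, a $1$-form $Y$ and a $2$-form $Z$, all three $\Oi(r^{-1-\gamma})$. With $2\mu=R_g-\langle k,\pi(k)\rangle$, $J=\dv\pi(k)$ and $(\dv Z)_j=\nabla^iZ_{ij}$, we put
\[
\mu^*=\mu-\dv Y,\qquad J^*=J+k(Y,\cdot)-\dv Z,
\]
and we require $\mu^*=\Oi(r^{-s})$ for some $s\in(n,2+2\gamma)$. For a unit vector $e$ let $Y^\perp=Y-Y(e)e$ and
\[
\E(e)=2\mu^*-2|J^*(e)|-\nu Y(e)^2-\tfrac mn|Y^\perp|^2-2|Z|\big(|Y|+|Z|\big).
\]
We denote by $\E$ the continuous function $\min_{|e|=1}\E(e)$ on $M^n$.
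\end{definition}

\begin{theorem}\label{ThmGeneral}
A generalized initial data set with $\E\geq0$ satisfies $E(g,Y)\geq0$. If also $\E>0$ at some point, then $E(g,Y)>0$.
\end{theorem}

The proof is completed in Section \ref{SecConformal}. Its first step is to make the energy condition strict. By a \emph{weight} we mean a positive function which is a constant multiple of $r^{-s}$ near infinity.

\begin{lemma}\label{LemStrict}
Suppose that $\E\geq0$. Let $\psi_0$ be a function which equals $r^{-s}$ near infinity, such that $\E>0$ on $\{\psi_0\leq0\}$. For all small $\delta>0$ there is a generalized initial data set $(M^n,g,k,Y_\delta,Z)$, with the same $s$, for which $\E_\delta$ is bounded below by a weight and
\[
E(g,Y_\delta)=E(g,Y)+\frac{\delta}{m\omega_{n-1}}\int_{M^n}\psi_0\,d\mu^g .
\]
\end{lemma}

\begin{proof}
Solve $\Delta\eta=\psi_0$ with $\eta=\Oi(r^{-\gamma})$. For $\Lambda\geq1$ let $\xi=e^{\Lambda\eta}d\eta$ and $Y_\delta=Y-\delta\xi$. Then $\dv\xi=e^{\Lambda\eta}(\psi_0+\Lambda|d\eta|^2)=\Oi(r^{-s})$, and the flux of $\xi$ at infinity is $\int\psi_0$. Put $P=|k|+|Y|+|Z|$. When $\delta e^{\Lambda\eta}\leq1$ we have
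\[
\E_\delta\geq\E+\delta\big(2\dv\xi-2P|\xi|-\delta|\xi|^2\big)\geq\E+\delta e^{\Lambda\eta}\Big(2\psi_0-\frac{P^2}{2\Lambda-1}\Big).
\]
Choose a compact neighbourhood of $\{\psi_0\leq0\}$ on which $\E>0$. Outside it, $P^2/\psi_0$ is bounded since $s<2+2\gamma$, so we can fix $\Lambda$ for which the last bracket is at least $\psi_0$ there. Inside it, $\E_\delta>0$ for small $\delta$.
\end{proof}

\subsection{The modified Jang equation}

For a function $f$, let $\hg=g+df\otimes df$ be the metric of its graph in $(M^n\times\rn,g+dt^2)$, and let
\[
W=\sqrt{1+|df|^2},\qquad w=\frac{\nabla f}{W},\qquad\hat A=\frac{\Hess f}{W},\qquad B=\hat A-k,\qquad q=B(w,\cdot).
\]
Then $\hg^{ij}=g^{ij}-w^iw^j$ and $d\mu^{\hg}=Wd\mu^g$, and the mean curvature of the graph is $H=\tr^{\hg}\hat A=\dv w$. We define
\begin{equation}\label{EqJang}
\J(f)=\dv w+Y(w)-\tr^{\hg}k .
\end{equation}
For $Y=0$ this is the usual Jang operator. For an arbitrary $f$, and with $\theta=\tr^{\hg}B$, the Schoen--Yau identity \cite[(2.25)]{SY81} (see also \cite[Appendix B]{Lun23}) states that
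\begin{equation}\label{EqSY}
R_{\hg}=2\big(\mu-J(w)\big)+|B|_{\hg}^2+2|q|_{\hg}^2-2\dv^{\hg}q+\theta^2+2\theta\tr k+2d\theta(w).
\end{equation}

\begin{proposition}\label{PropIdentity}
Let $f$ be any function and $\Theta=\J(f)$. Define $1$-forms by $U_i=Z_{ij}w^j$ and $X=q-Y+U$. Then
\[
R_{\hg}+2\dv^{\hg}X-\nu|X|_{\hg}^2\geq\E+2d\Theta(w)-\big(2|\tr k|+|Y|\big)|\Theta| .
\]
\end{proposition}

\begin{proof}
Let $y=Y(w)$, so that $\theta=\Theta-y$ and $H=\theta+\tr k-k(w,w)$. From $\hat\Gamma^l_{ij}-\Gamma^l_{ij}=w^l\hat A_{ij}$ and $\nabla_iw^j=\hg^{jl}\hat A_{il}$ we get
\[
\dv^{\hg}Y=\dv Y-(\nabla_wY)(w)-Hy,\qquad Y(\nabla_ww)=\langle Y,q\rangle_{\hg}+k(Y,w)-y\,k(w,w).
\]
Therefore
\[
dy(w)=\dv Y-\dv^{\hg}Y+\langle Y,q\rangle_{\hg}+k(Y,w)-y(\theta+\tr k).
\]
Since $U(w)=0$, the vectors dual to $U$ with respect to $g$ and $\hg$ agree. As $Z$ is antisymmetric, it follows that $\dv^{\hg}U=W^{-1}\nabla^i(Z_{ij}\nabla^jf)=(\dv Z)(w)$. Inserting these formulas in \eqref{EqSY} gives
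\[
R_{\hg}+2\dv^{\hg}X-\nu|X|_{\hg}^2=2\big(\mu^*-J^*(w)\big)+\Theta^2+2\Theta\tr k+2d\Theta(w)+I,
\]
where
\[
I=|B|_{\hg}^2+2|q|_{\hg}^2-2\langle Y,q\rangle_{\hg}-y^2-\nu|q-Y+U|_{\hg}^2 .
\]

Choose a $g$-orthonormal basis with $w=|w|e_1$, and write $Y_1=Y(e_1)$. The vectors $\hat e_1=e_1/W,e_2,\dots,e_n$ are $\hg$-orthonormal. If $b=B(\hat e_1,\hat e_1)$, then
\[
q(\hat e_1)=|df|\,b,\qquad y=|w|Y_1,\qquad|B|_{\hg}^2\geq b^2+\tfrac1m(\Theta-y-b)^2 .
\]
Separating the components along $\hat e_1$ from the others, we obtain $I\geq I_1+I_2$, where
\begin{align*}
I_1&=b^2+\tfrac1m(\Theta-y-b)^2+2|df|^2b^2-2yb-y^2-\nu\big(|df|\,b-Y_1/W\big)^2\\
&=\big(1+\tfrac nm|df|^2\big)b^2+\tfrac1m(\Theta-b)^2-\tfrac2m\Theta y-\nu Y_1^2\\
&\geq-|Y||\Theta|-\nu Y_1^2
\end{align*}
and, by minimizing over $q^\perp$,
\begin{align*}
I_2&=2|q^\perp|^2-2\langle Y^\perp,q^\perp\rangle-\nu|q^\perp-Y^\perp+U|^2\\
&\geq-\tfrac mn\big(|Y^\perp|^2-2\nu\langle Y^\perp,U\rangle+2\nu|U|^2\big)\\
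&\geq-\tfrac mn|Y^\perp|^2-2|Z|\big(|Y|+|Z|\big).
\end{align*}
Together with $J^*(w)\leq|J^*(e_1)|$ and $\E(e_1)\geq\E$, this proves the inequality.
\end{proof}

From here until the end of the proof of Proposition \ref{PropStrictCase} we fix a generalized initial data set and a weight $\psi$ such that
\begin{equation}\label{EqStanding}
\E\geq4\psi .
\end{equation}

\section{Barriers}\label{SecBarriers}

This section provides sub- and supersolutions near infinity for the operators
\[
\J_\sigma(f)=\dv w+\sigma\big(Y(w)-\tr^{\hg}k\big),\qquad\sigma\in[0,1].
\]

\begin{lemma}\label{LemBarrier}
There are $r_0$ and $C$ such that for every $R\geq4r_0$ the function
\[
f_+=\int_r^{4R}\big((x/r_0)^{2\gamma}-1\big)^{-1/2}dx,\qquad r_0\leq r\leq4R,
\]
satisfies $\J_\sigma(f_+)<0<\J_\sigma(-f_+)$ for $r>r_0$, and $f_+\leq CR^{1-\gamma}$ for $r\geq R/2$.
\end{lemma}

\begin{proof}
Let $v=(r_0/r)^\gamma$, so that $v\leq1$ and $|\partial v|\leq\gamma/r$. The vector field belonging to $f_+$ is
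\[
w=-\frac{v\,\nabla r}{\sqrt{1+v^2(|\nabla r|^2-1)}}.
\]
It differs from $-v\partial_r$ by $\Ol(r^{-\gamma})$, and the first derivatives differ by $\Ol(r^{-1-\gamma})$, uniformly in $r_0$. The terms containing $k$ and $Y$ are $\Ol(r^{-1-\gamma})$ as well. Hence
\[
\pm\J_\sigma(\pm f_+)\leq\big(C-(m-\gamma)r_0^\gamma\big)r^{-1-\gamma}
\]
with $C$ independent of $r_0$, and this is negative for large $r_0$. For the last claim, note that the integrand is at most $Cx^{-\gamma}$ when $x\geq2r_0$.
\end{proof}

\section{The Dirichlet problem for the regularized equation}\label{SecDirichlet}

We now solve $\J(f)=\epsilon^2f$ on large compact domains by the continuity method, as in \cite{SY81} and \cite[Section 4]{Lun23}.

\begin{proposition}\label{PropDirichlet}
For $R\geq4r_0$ and $0<\epsilon\leq1$ there is a smooth solution of
\[
\J(f)=\epsilon^2f\quad\text{in }M_{4R},\qquad f=0\quad\text{on }\partial M_{4R}.
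\]
It satisfies $|f|\leq f_+$ for $r\geq r_0$, and $\epsilon^2|f|+\epsilon^2W+|H|\leq C$ with $C$ independent of $\epsilon$ and $R$.
\end{proposition}

\begin{proof}
We prove these estimates for any solution of $\J_\sigma(f)=\epsilon^2f$ with zero boundary values. At an interior extremum $w=0$, and the maximum principle gives $\epsilon^2|f|\leq\sup|\tr k|$. The equation then bounds $H$.

Suppose that $f-f_+$ has a positive maximum on $\{r_0\leq r\leq4R\}$. It is not attained at $r=4R$, nor at $r=r_0$, where $\partial_rf_+=-\infty$. At an interior maximum $df=df_+$ and $\Hess f\leq\Hess f_+$, so that $0<\epsilon^2f=\J_\sigma(f)\leq\J_\sigma(f_+)<0$. This contradiction shows that $f\leq f_+$, and in the same way $f\geq-f_+$. In particular $|df|\leq C$ on $\partial M_{4R}$.

Next, $(\nabla_ww)^i=\hg^{ij}\partial_j\log W$. At an interior maximum of $W$ we therefore have $\nabla_ww=0$ and $\dv(\nabla_ww)\leq0$. The identity
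\[
\dv(\nabla_ww)=dH(w)+|\hat A|_{\hg}^2+\Ric(w,w)
\]
gives $dH(w)\leq C$ at this point. Differentiating the equation along $w$, and using $\nabla_ww=0$ once more, we find $\epsilon^2(W-W^{-1})=\epsilon^2df(w)\leq C$. Thus $\epsilon^2W\leq C$ everywhere.

For fixed $\epsilon$ and $R$, the H\"older estimate for the gradient \cite[Theorem 13.7]{GT01} and Schauder theory now bound all derivatives of $f$, uniformly in $\sigma$. The set of $\sigma$ for which a solution exists is therefore closed. It is open because the zeroth order coefficient of the linearized operator is $-\epsilon^2<0$. It contains $\sigma=0$, where $f=0$ is a solution, and hence also $\sigma=1$.
\end{proof}

\section{An asymptotically flat Jang graph}\label{SecGraph}

Here we cut off the solution of Proposition \ref{PropDirichlet} and show that the error created in the end is absorbed by \eqref{EqStanding}.

\begin{proposition}\label{PropGraph}
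There are $R$ and $C_0$ such that for every $\epsilon\in(0,1/R]$ there is a function $f$ on $M^n$, supported in $M_{2R}$, with $\epsilon^2|f|+\epsilon^2W+|H|\leq C_0$ and
\begin{equation}\label{EqGraph}
R_{\hg}+2\dv^{\hg}X-\nu|X|_{\hg}^2\geq3\psi-C_0\epsilon^2|f| .
\end{equation}
\end{proposition}

\begin{proof}
In this proof the constants are independent of $R$ and of $\epsilon\leq1/R$. Let $f_0$ be the solution from Proposition \ref{PropDirichlet}, and put $\tilde f(x)=f_0(Rx)/R$ for $\frac12<|x|<3$. By Lemma \ref{LemBarrier} we have $|\tilde f|\leq CR^{-\gamma}$. The rescaled equation is
\begin{equation}\label{EqRescaled}
W^{-1}\hg^{ij}\Hess_{ij}\tilde f-\epsilon^2R^2\tilde f=\tr\tilde k-\tilde k(w,w)-\tilde Y(w).
\end{equation}
It is formed with the rescaled metric $\tilde g$, and $\tilde g-\delta$, $\tilde k$ and $\tilde Y$ are $\Ol(R^{-\gamma})$ in every $C^l$-norm.

Equation \eqref{EqRescaled} prescribes the mean curvature as a $C^1$-bounded function of $(x,w,\tilde f)$ which is non-decreasing in $\tilde f$. For such equations an oscillation bound implies an interior gradient bound \cite[Lemma 2.1 and Remark 2.1]{Eic09}. By \cite[Theorem 13.6]{GT01} and Schauder theory, all derivatives of $\tilde f$ are then bounded on compact subsets. Viewing \eqref{EqRescaled} as a linear equation, we conclude from the Schauder estimate that $\|\tilde f\|_{C^3(\{1\leq|x|\leq2\})}\leq CR^{-\gamma}$.

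Fix $\chi:\rn\to[0,1]$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Let $f=f_0$ on $M_R$ and $f=(1-\chi(r/R))f_0$ for $r\geq R$, and put $\Theta=\J(f)$. On $\{r\geq R\}$ we have
\[
|w|+r|\Theta|+r^2|d\Theta|\leq Cr^{-\gamma}.
\]
In this region Proposition \ref{PropIdentity} bounds the left hand side of \eqref{EqGraph} below by $4\psi-Cr^{-2-2\gamma}$. Since $s<2+2\gamma$, this is at least $3\psi$ once $R$ is large. On $M_R$ we have $\Theta=\epsilon^2f$ and $d\Theta(w)\geq0$, so that \eqref{EqGraph} again follows from Proposition \ref{PropIdentity}. The remaining bounds are inherited from Proposition \ref{PropDirichlet}.
\end{proof}

\section{Conformal deformation of the Jang graph}\label{SecConformal}

The last term of \eqref{EqGraph} need not be small. It matters only where $|f|$ is large, however, and such points lie far from the end with respect to $\hg$. In this section we construct a conformal factor which is at least one at these points, at an exponentially small cost in energy. We then absorb the term into the function $h$ of Theorem \ref{ThmClassical}.

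From now on $R$ is fixed, $\epsilon$ is small, constants are independent of $\epsilon$, and volume integrals refer to $d\mu^{\hg}$. Outside $M_{2R}$ we have $\hg=g$ and $X=-Y$. The $\hg$-volume of $M_{2R}$ is at most $C\epsilon^{-2}$.

\subsection{The conformal factor}

Let $F=\sqrt{1+f^2}-1$, so that $F\leq|f|\leq F+1$ and $|dF|_{\hg}\leq1$. We define
\[
L=-\tfrac4\nu\Delta^{\hg}+V,\qquad V=R_{\hg}+C_0\epsilon^2F-\psi .
\]
For small $\epsilon$, \eqref{EqGraph} implies $V\geq\nu|X|_{\hg}^2-2\dv^{\hg}X+\psi$. Hence, for any function $v$,
\begin{equation}\label{EqPointwise}
\tfrac4\nu|dv|_{\hg}^2+Vv^2+2\dv^{\hg}(v^2X)\geq\nu\big|vX+\tfrac2\nu dv\big|_{\hg}^2+\psi v^2 .
\end{equation}
If $v$ is Lipschitz and $|v|+r|dv|=\Ol(r^{-\gamma})$, the divergence integrates to zero because $2\gamma>n-2$. For such $v$ we obtain
\begin{equation}\label{EqCoercive}
\int\Big(\tfrac4\nu|dv|_{\hg}^2+Vv^2\Big)\geq\int\psi v^2 .
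\end{equation}
Thus $L$ is injective on $C^{2,1/2}_{-\gamma}$, and so it is invertible. It also obeys a comparison principle: if $Lv\geq0$, and $v$ or $v-1$ is $\Oi(r^{-\gamma})$, then $v\geq0$. This follows by applying \eqref{EqCoercive} to $\min\{v,0\}$.

We fix $\delta>0$ such that $8\delta^2/\nu\leq\psi$ on $M_{4R}$.

\begin{proposition}\label{PropConformal}
For small $\epsilon$ there is a positive function $\varphi=1+\Oi(r^{-\gamma})$ such that:
\begin{enumerate}
\item $L\varphi\geq0$, with equality outside $M_{2R}$;
\item $\varphi\geq1$ on $\{F\geq2/\epsilon\}$, and $\varphi\leq C/\epsilon$ on $\{3R\leq r\leq4R\}$;
\item the metric $\bar g=\varphi^{\frac{4}{n-2}}\hg$ has $R_{\bar g}=\Oi(r^{-s})$ and
\[
E_{ADM}(\bar g)\leq E(g,Y)+C\epsilon^{-1}e^{-\delta/(2\epsilon)} .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
We construct $\varphi$ as a sum $\varphi_0+\varphi_1$. Let $\eta=\Oi(r^{-\gamma})$ solve $\Delta^g\eta=\frac\nu2\dv Y$, and fix a function $\bar\varphi$ which vanishes on $M_{2R}$ and equals $1+\eta$ near infinity. Then $L\bar\varphi$ does not depend on $\epsilon$. Near infinity it equals $(R_g-\psi)(1+\eta)-2\dv Y$, so that $|L\bar\varphi|\leq C\psi$. Let $v_0=\Oi(r^{-\gamma})$ solve $Lv_0=-L\bar\varphi$, and put $\varphi_0=\bar\varphi+v_0$. Then $L\varphi_0=0$. The comparison principle and the strong maximum principle give $\varphi_0>0$.

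We need an estimate of Agmon type for $v_0$. Apply \eqref{EqCoercive} to $e^{\delta F}v_0$ and integrate by parts. Since $F=0$ on the support of $Lv_0$, we get
\begin{align*}
\int\psi e^{2\delta F}v_0^2&\leq\int e^{2\delta F}v_0Lv_0+\frac{4\delta^2}{\nu}\int_{M_{2R}}e^{2\delta F}v_0^2\\
&\leq C\int_{\{r\geq2R\}}\psi|v_0|+\frac12\int\psi e^{2\delta F}v_0^2 .
\end{align*}
As $\psi$ is integrable on the end, it follows that
\begin{equation}\label{EqAgmon}
\int\psi e^{2\delta F}v_0^2\leq C .
\end{equation}

The Gauss equation $R_{\hg}=R_g-2\Ric(w,w)+H^2-|\hat A|_{\hg}^2$ shows that $V\leq C$. Moreover $|df|_{\hg}\leq1$, and $\Delta^{\hg}f=H/W$ is bounded. Hence $L(\chi(\epsilon F))\leq C_1$ for some $C_1>0$, with $\chi$ as in Section \ref{SecGraph}. The function $S=C_1\chi(2\epsilon F)$ is supported in $\{F\geq1/(2\epsilon)\}\subset M_{2R}$, and it equals $C_1$ on the support of $\chi(\epsilon F)$. Therefore $L(\chi(\epsilon F))\leq S$. Let $\varphi_1=\Oi(r^{-\gamma})$ solve $L\varphi_1=S$. By comparison, $\varphi_1\geq\chi(\epsilon F)$. This proves (1) and the first half of (2).

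By \eqref{EqCoercive} we have $\int\psi\varphi_1^2\leq\int S^2/\psi\leq C\epsilon^{-2}$. Together with \eqref{EqAgmon}, this bounds the $L^2$-norm of $\varphi$ on $\{2R<r<5R\}$ by $C/\epsilon$. On this set $L\varphi=0$ and $L$ does not depend on $\epsilon$. Interior estimates now give the second half of (2).

Outside $M_{2R}$ we have $R_{\bar g}=\varphi^{-\frac{4}{n-2}}\psi$, so the ADM energy of $\bar g$ is defined. Terms of order $r^{-1-2\gamma}$ do not contribute to fluxes at infinity, and hence
\[
2m\omega_{n-1}\big(E_{ADM}(\bar g)-E(g,Y)\big)=-\lim_{\ell\to\infty}\int_{\{r=\ell\}}\Big(\tfrac4\nu d\varphi_0-2Y+\tfrac4\nu d\varphi_1\Big)(\partial_r)\,d\mu^\delta .
\]
By \eqref{EqPointwise} and $L\varphi_0=0$, the $1$-form $\frac4\nu\varphi_0d\varphi_0+2\varphi_0^2X$ has non-negative divergence. The flux of $\frac4\nu d\varphi_0-2Y$ at infinity is therefore non-negative. By Green's identity, the flux of $-\frac4\nu d\varphi_1$ equals $\int\varphi_0L\varphi_1=\int Sv_0$. This is at most $C\epsilon^{-1}e^{-\delta/(2\epsilon)}$, by \eqref{EqAgmon} and the volume bound.
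\end{proof}

\subsection{Shielding the regularization error}

\begin{proposition}\label{PropStrictCase}
If \eqref{EqStanding} holds, then $E(g,Y)\geq0$.
\end{proposition}

\begin{proof}
Write $\bar g=\Omega^2\hg$ with $\Omega=\varphi^{\frac{2}{n-2}}$. Proposition \ref{PropConformal}(1) gives $\Omega^2R_{\bar g}\geq\psi-C_0\epsilon^2F$. Fix a cutoff function $\chi_0$ which equals one on $M_{3R}$ and vanishes outside $M_{4R}$, and let $h=\chi_0e^{\delta(F-1/\epsilon)}$. Then
\begin{equation}\label{EqShield}
\Omega^2\Big(R_{\bar g}+\tfrac nmh^2-2|dh|_{\bar g}\Big)\geq\psi-C_0\epsilon^2F+\tfrac nm\Omega^2h^2-2\Omega|dh|_{\hg}.
\end{equation}
We claim that the right hand side is non-negative for small $\epsilon$.

On $M_{3R}$ we have $2\Omega|dh|_{\hg}\leq2\delta\Omega h\leq\delta^2+\Omega^2h^2$, so the right hand side is at least
\[
\tfrac12\psi-C_0\epsilon^2F+\tfrac1m\Omega^2h^2 .
\]
Where $F\leq2/\epsilon$, the first term dominates the second. Where $F\geq2/\epsilon$, we have $\Omega h\geq e^{\delta/\epsilon}$ while $\epsilon^2F\leq C_0$, so the third term dominates the second. On $\{3R\leq r\leq4R\}$ we have $F=0$ and $\Omega|dh|_{\hg}\leq C\epsilon^{-2}e^{-\delta/\epsilon}$. Outside $M_{4R}$ only the term $\psi$ remains. This proves the claim.

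Theorem \ref{ThmClassical} now yields $E_{ADM}(\bar g)\geq0$, and we let $\epsilon\to0$ in Proposition \ref{PropConformal}(3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmGeneral}]
Proposition \ref{PropStrictCase} applies to the data of Lemma \ref{LemStrict}, so $E(g,Y_\delta)\geq0$ for all small $\delta>0$. Taking $\psi_0>0$ and letting $\delta\to0$ gives $E(g,Y)\geq0$. If $\E>0$ on some ball, we choose $\psi_0$ to be positive outside this ball and to have negative integral. Then $E(g,Y)>E(g,Y_\delta)\geq0$.
\end{proof}

\section{The positive energy theorem}\label{SecPositivity}

In this section we deduce Theorems \ref{ThmMain} and \ref{ThmTwist}. We begin with some algebra. The function $\kappa$ of \eqref{EqCouplings} increases from $-\infty$ to $\frac mn$ as $\lambda$ runs through $(\frac1n,\infty)$. The relation $\pi(k)=K-\lambda(\tr K)g$ defines a linear bijection between symmetric tensors $K$ and $k$. It preserves trace-free parts, and $m\tr k=(n\lambda-1)\tr K$. Hence
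\begin{equation}\label{EqKk}
|K|^2-\lambda(\tr K)^2=\langle k,\pi(k)\rangle+\kappa(\tr k)^2 .
\end{equation}
For a parameter $z\in(0,1)$ we put
\[
Q(k)=(1-z)\langle k,\pi(k)\rangle+\kappa(\tr k)^2,\qquad d_1=\frac1\alpha-\nu=\frac{\beta^2}{\alpha},\qquad d_2=\frac1\alpha-\frac mn .
\]
Given an orthonormal basis $e_1,\dots,e_n$, let $p=k_{11}$ and $t=\tr k-p$, and let $k^\circ$ be the trace-free part of $k$ restricted to $e_1^\perp$. Then $\langle k,\pi(k)\rangle=-2pt-\nu t^2+2\sum_{i>1}k_{1i}^2+|k^\circ|^2$, and so
\begin{equation}\label{EqSplit}
\begin{split}
Q(k)+d_1Y_1^2-2\sqrt z\,|pY_1|&=\Phi(p,t)+d_1\Big(|Y_1|-\frac{\sqrt z\,|p|}{d_1}\Big)^2\\
&\qquad+(1-z)\Big(2\sum_{i>1}k_{1i}^2+|k^\circ|^2\Big),
\end{split}
\end{equation}
where
\[
\Phi(p,t)=\kappa(p+t)^2-(1-z)(2pt+\nu t^2)-\frac{z}{d_1}p^2 .
\]
Finally, let $\kappa_*=(m-1)^2\alpha/(m-\beta)^2$. Using $(m-1)\alpha=m(1-\beta^2)$, one finds that $\kappa\geq\kappa_*$ is equivalent to $(\lambda-1)(m\beta-1)^2\geq(m-1)^2\alpha$, and that $\alpha<\frac nm$ is equivalent to $m\beta>1$. Therefore
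\begin{equation}\label{EqThreshold}
\lambda\geq\lambda_*\quad\Longleftrightarrow\quad m\beta>1\ \text{ and }\ \kappa\geq\kappa_*,
\end{equation}
and likewise with strict inequalities for $\lambda$ and $\kappa$.

\subsection{Positivity and rigidity; $\lambda\geq\lambda_*$}

\begin{proof}[Proof of Theorem \ref{ThmMain}(1)]
We choose
\[
z=\frac{\beta(m\beta-1)}{m-\beta},\qquad\text{so that}\qquad1-z=\frac{(m-1)\alpha}{m-\beta}.
\]
Both numbers are positive by \eqref{EqThreshold}. Comparing coefficients, we find
\begin{equation}\label{EqSquare}
\Phi(p,t)=(\kappa-\kappa_*)(p+t)^2+\frac{\alpha\big(m(1-\beta)p-(m-1)\beta t\big)^2}{m\beta(m-\beta)^2}.
\end{equation}
Thus $\Phi\geq0$, and $\Phi$ is positive definite if $\kappa>\kappa_*$. Since $m\beta+1>n\beta$, we also have
\begin{equation}\label{EqTransverse}
(1-z)d_2=\frac{m^2\beta^2-1}{n(m-\beta)}>z .
\end{equation}

Let $k$ correspond to $K$ as above, and let $Y=\alpha a$. Consider the generalized initial data set $(M^n,g,\sqrt z\,k,Y,0)$, whose energy is $E$. By \eqref{EqConstraints} and \eqref{EqKk},
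\[
2\mu^*=Q(k)+\alpha^{-1}|Y|^2+2\rho,\qquad J^*=\sqrt z\,\big(j+k(Y,\cdot)\big).
\]
Since $\rho\geq|j|$, it follows that
\[
\E(e_1)\geq Q(k)+d_1Y_1^2+d_2|Y^\perp|^2-2\sqrt z\,|k(e_1,Y)|+2(1-\sqrt z)\rho .
\]
By \eqref{EqSplit}, this is at least
\begin{align*}
&\Phi(p,t)+d_1\Big(|Y_1|-\frac{\sqrt z\,|p|}{d_1}\Big)^2+(1-z)|k^\circ|^2+2(1-\sqrt z)\rho\\
&\qquad+\sum_{i>1}\Big(2(1-z)k_{1i}^2-2\sqrt z\,|k_{1i}Y_i|+d_2Y_i^2\Big).
\end{align*}
Each summand in the second line is positive definite by \eqref{EqTransverse}. Hence $\E\geq0$, and Theorem \ref{ThmGeneral} gives $E\geq0$.

If $\lambda>\lambda_*$, the same estimate shows that $\E>0$ wherever $(k,Y,\rho)\neq0$. Then $E=0$ forces $K$, $a$ and $\rho$ to vanish, so that $g$ is scalar flat with zero ADM energy. By the rigidity case of the Riemannian positive mass theorem, $(M^n,g)$ is Euclidean space. This rigidity follows from the inequality in every dimension, see \cite{SY79} and \cite[Chapter 3]{Lee19}.
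\end{proof}

\subsection{Sharpness; $\lambda<\lambda_*$}

We consider spherically symmetric data with $g=dl^2+r(l)^2g_{\mathbb{S}^{n-1}}$ and $\alpha a=y(l)\,dl$, where $k$ has the radial eigenvalue $p$ and the tangential eigenvalue $t/m$. Let $H=mr'/r$, $x=H+y$ and $\tau=p+t$. We have $R_g=m(m-1)r^{-2}-2H'-\frac nmH^2$. By \eqref{EqKk}, the vacuum constraints become
\begin{equation}\label{EqODE}
\begin{split}
2x'&=\frac{m(m-1)}{r^2}-\frac nmH^2-2Hy-\frac{y^2}{\alpha}+2pt+\nu t^2-\kappa\tau^2,\\
t'&=H\Big(p-\frac tm\Big),\qquad r'=\frac{rH}{m}.
\end{split}
\end{equation}
With $H=x-y$ and $p=\tau-t$, this is a system for $(x,t,r)$ in which the functions $y$ and $\tau$ may be chosen freely. Dropping the term $m(m-1)r^{-2}$ leaves a system for $(x,t)$ alone, which we call the \emph{planar system}.

\begin{lemma}\label{LemPlanar}
If $\lambda<\lambda_*$, there are $l_1>0$ and $y,\tau\in C_c^\infty((0,l_1))$ such that the solution of the planar system with $x(0)=t(0)=0$ exists on $[0,l_1]$ and satisfies $x(l_1)>|t(l_1)|$.
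\end{lemma}

\begin{proof}
We first find $c>0$ with
\begin{equation}\label{Eqc}
\kappa(1+c)^2<2c+\nu<c^2/d_1 .
\end{equation}
The second inequality holds exactly when $c>c_0=\nu\beta/(1-\beta)$. The quotient $(2c+\nu)/(1+c)^2$ equals $\kappa_*$ at $c=c_0$, and $\frac mn$ at $c=\frac1m$. If $m\beta>1$, then $\kappa<\kappa_*$ by \eqref{EqThreshold}, and we take $c$ slightly larger than $c_0$. If $m\beta\leq1$, then $c_0\leq\frac1m$. Since $\kappa<\frac mn$, we may then take $c$ slightly larger than $\frac1m$.

We start with $y=-1$ and $\tau=1$. Then $t'(0)=1$, so $t>0$ after a short time. From that time on we set $p=ct$ and $y=cx/d_1$. The planar system becomes autonomous and homogeneous of degree two in $(x,t)$, and a substitution gives
\[
tx'-xt'=\frac t2\Big(\big(2c+\nu-\kappa(1+c)^2\big)t^2+\big(c^2/d_1-2c-\nu\big)x^2\Big).
\]
Write $(x,t)=\varrho(-\cos\vartheta,\sin\vartheta)$, with initial angle $\vartheta_0\in(0,\pi)$. By \eqref{Eqc} we have $\vartheta'\geq C^{-1}\varrho\sin\vartheta$, and by homogeneity $|\varrho'|\leq C\varrho^2$. As long as $\vartheta_0\leq\vartheta\leq\frac{7\pi}{8}$, the derivative $d\log\varrho/d\vartheta$ is bounded, so $\varrho$ stays between positive constants. Hence we reach $\frac{7\pi}{8}\leq\vartheta<\pi$ at some finite time $l_1$, and there $x>t>0$.

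The functions $y$ and $\tau$ used so far are piecewise smooth. We approximate them in $L^1$ by uniformly bounded functions in $C_c^\infty((0,l_1))$. By Gronwall's inequality the solutions converge uniformly, so the strict inequality at $l_1$ persists.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}(2)]
Take $y$ and $\tau$ from Lemma \ref{LemPlanar}, extended by zero. We solve \eqref{EqODE} with $r(0)=\ell$, $x(0)=m/\ell$ and $t(0)=0$. For $-\ell\leq l\leq0$ this describes a Euclidean ball with $k=0$ and $a=0$. In the unknowns $(x,t,r/\ell)$, the system and the initial values depend smoothly on $1/\ell$, and at $1/\ell=0$ we recover the planar system. Thus, as $\ell\to\infty$, the values of $r/\ell$ and of $x-|t|$ at $l_1$ have positive limits. Consequently the quantity
\[
\mathfrak m=\frac12\Big(r^{n-2}-\frac{r^n(x^2-t^2)}{m^2}\Big)
\]
satisfies $\mathfrak m(l_1)\to-\infty$.

For $l\geq l_1$ we have $H=x$ and $p=-t$. It follows from \eqref{EqODE} that $r^nt$ and $\mathfrak m$ are constant there. Hence
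\[
(r')^2=1-2\mathfrak m\,r^{2-n}+r^2t^2/m^2>1,\qquad t=\mathrm{const}\cdot r^{-n}.
\]
Since $r'(l_1)>0$, the solution exists for all $l\geq l_1$ and $r\to\infty$. Using $r$ as a coordinate, we see that $g$ is asymptotically flat with ADM energy $\mathfrak m$, and that $K=\Oi(r^{-n})$. Moreover $a=d\log N$, where $N=\exp(-\alpha^{-1}\int_l^\infty y)$ equals one near infinity. Thus $E=\mathfrak m$, which is arbitrarily negative.
\end{proof}

\subsection{Positivity for a twisting aether}

We use the notation and the formulas of Appendix \ref{SecAppendix}.

\begin{proof}[Proof of Theorem \ref{ThmTwist}]
Since $0<\kappa<\frac mn$ and $\kappa d_1=s_0^2\geq1$, we have $\alpha<\frac12$ and $\kappa\geq\alpha$. This time we choose $z=1-\alpha$. By the redefinition \eqref{EqRedef} we may assume that $1-c_+=z$. Then $1+c_2=z\lambda$, and $s_1^2\geq1$ becomes $c_-\geq\alpha/z$.

Let $Y$ and $\Sigma$ be the tensors on $M^n$ defined in \eqref{EqYSigma}. We write $\Sigma=\pi(k_0)+Z$, with $k_0$ symmetric and $Z$ antisymmetric, and consider the data $(M^n,g,K-k_0,Y,Z)$. By \eqref{EqProjected},
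\begin{equation}\label{EqStar}
2\mu^*=2T(\vec n,\vec n)-\langle k_0,\pi(k_0)\rangle,\qquad J^*=T(\vec n,\cdot)-k_0(Y,\cdot).
\end{equation}
In particular $\mu^*=\Oi(r^{-2-2\gamma})$, so this is a generalized initial data set. Its energy is $E$, because \eqref{EqZeroTilt} and the decay of the tilt give $Y=\alpha a+\Ol(r^{-1-2\gamma})$.

The second fundamental form $K$ does not occur in \eqref{EqStar}. Hence $\E(e)$ is a universal continuous function of $(\vec n,e,\nabla u)$, expressed in an orthonormal frame containing $u$, and it is homogeneous of degree two in $\nabla u$. We claim that it is positive when $\vec n=u$ and $\nabla u\neq0$. By compactness the same then holds whenever the tilt is at most some $v_0>0$, and the result follows from Theorem \ref{ThmGeneral}.

Suppose therefore that $\vec n=u$. Define $k$ by $\pi(k)=\sqrt z\,(D^s-\lambda(\tr D)g)$. From \eqref{EqZeroTilt} we get $Z=0$ and $k_0=D^s-\sqrt z\,k$. By \eqref{EqKk}, applied to $\sqrt z\,D^s$,
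\[
\langle\Sigma,D^s-k_0\rangle=\sqrt z\,\langle D^s,\pi(k)\rangle-z\langle k,\pi(k)\rangle=Q(k).
\]
Thus \eqref{EqStar} and \eqref{EqZeroTilt} give
\[
\E(e_1)=Q(k)+c_-|D^a|^2+d_1Y_1^2+d_2|Y^\perp|^2-2\big|\sqrt z\,k(e_1,Y)+D^a(e_1,Y)\big| .
\]
We apply \eqref{EqSplit}. Since $\kappa\geq\alpha=1-z$ and $\beta^2>z$, the form
\[
\Phi(p,t)\geq\alpha\Big(1-\frac{z}{\beta^2}\Big)p^2+\frac{\alpha}{m}t^2
\]
is positive definite. The tensor $k^\circ$ and the components $D^a_{ij}$ with $i,j>1$ enter only through squares with positive coefficients. For each $i>1$ there remains
\[
2\alpha k_{1i}^2+2c_-(D^a_{1i})^2+d_2Y_i^2-2\big(\sqrt z\,|k_{1i}|+|D^a_{1i}|\big)|Y_i| .
\]
This is positive definite, because
\[
\frac{z}{2\alpha}+\frac{1}{2c_-}\leq\frac{z}{\alpha}=\frac1\alpha-1<d_2 .
\]
As $(k,D^a,Y)$ determines $\nabla u$, the claim is proven.
\end{proof}

\appendix

\section{The Einstein-aether equations on a hypersurface}\label{SecAppendix}

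Here $\mathbf g$ is a Lorentzian metric of signature $(-,+,\dots,+)$ with connection $\nabla$, and $\mathbf g(u,u)=-1$. We write $\nabla_Au_B=D_{AB}-u_Aa_B$, where $D$ is orthogonal to $u$ and has symmetric and antisymmetric parts $D^s$ and $D^a$. The Lagrangian of \cite{JM01} is $R_{\mathbf g}-P^{AB}\nabla_Au_B$, where
\[
P_{AB}=c_1\nabla_Au_B+c_2(\nabla_Cu^C)\mathbf g_{AB}+c_3\nabla_Bu_A-c_4u_Aa_B .
\]
With a Lagrange multiplier $\Lambda$ for the unit constraint, the vacuum equations are
\begin{align*}
0&=\nabla^AP_{AB}+c_4a^C\nabla_Bu_C+\Lambda u_B,\\
G_{AB}&=\nabla^C\big(P_{C(A}u_{B)}+P_{(AB)}u_C-u_{(A}P_{B)C}\big)+c_4a_Aa_B+\Lambda u_Au_B\\
&\qquad+c_1\big(\nabla_Au_C\nabla_Bu^C-\nabla_Cu_A\nabla^Cu_B\big)-\tfrac12P^{CD}\nabla_Cu_D\,\mathbf g_{AB}.
\end{align*}
Using the first equation to eliminate $\Lambda u_B$ from the second gives the Belinfante form
\[
G_{AB}=\nabla^CS_{CAB}+T_{AB},\qquad T_{AB}=P_{AC}\nabla_Bu^C-\tfrac12P^{CD}\nabla_Cu_D\,\mathbf g_{AB},
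\]
where the tensor
\[
2S_{CAB}=(P_{CA}-P_{AC})u_B+(P_{AB}+P_{BA})u_C-(P_{CB}+P_{BC})u_A
\]
is antisymmetric in its first two indices.

Let $(M^n,g)$ be a spacelike hypersurface whose unit normal $\vec n$ has the time orientation of $u$. Let $K_{ij}=\mathbf g(\nabla_{e_i}\vec n,e_j)$, and put
\begin{equation}\label{EqYSigma}
Y_i=S(e_i,\vec n,\vec n),\qquad\Sigma_{ij}=S(e_i,\vec n,e_j).
\end{equation}
By the antisymmetry of $S$, the expression $\vec n^A\nabla^CS_{CAB}$ contains only derivatives tangent to $M^n$, and the terms in which $K$ meets one of the first two slots vanish. The Gauss and Codazzi equations therefore give
\begin{equation}\label{EqProjected}
\begin{split}
\tfrac12\big(R_g-\langle K,\pi(K)\rangle\big)&=\dv Y-\langle\Sigma,K\rangle+T(\vec n,\vec n),\\
\dv\pi(K)&=\dv\Sigma-K(Y,\cdot)+T(\vec n,\cdot),
\end{split}
\end{equation}
where the divergence of $\Sigma$ is taken in the first index. At a point where $\vec n=u$ we have $P(u,e_i)=\alpha a_i$, and we find
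\begin{equation}\label{EqZeroTilt}
\begin{gathered}
Y=\alpha a,\qquad\Sigma=c_+D^s+c_2(\tr D)g,\\
2T(\vec n,\vec n)=\alpha|a|^2+\langle\Sigma,D^s\rangle+c_-|D^a|^2,\qquad T(\vec n,e)=D(e,Y).
\end{gathered}
\end{equation}
If $\vec n=u$ on all of $M^n$, then $D=K$, and \eqref{EqProjected} is the vacuum case of \eqref{EqConstraints} for the tensor $\sqrt{1-c_+}\,K$.

We call $M^n$ an \emph{asymptotically flat slice} if $(M^n,g)$ is asymptotically flat, the tangential part of $u$ is $\Oi(r^{-\gamma})$, and both $K$ and the components of $\nabla u$ in the frame $(\vec n,\partial_1,\dots,\partial_n)$ are $\Oi(r^{-1-\gamma})$. Its energy is $E=E(g,\alpha a|_{TM^n})$, and its tilt is $(1-\mathbf g(u,\vec n)^{-2})^{1/2}$.

Finally we recall the field redefinition of \cite{Fos05}. For a constant $\zeta>0$, the pair $\mathbf g'=\mathbf g+(1-\zeta)u^\flat\otimes u^\flat$, $u'=\zeta^{-1/2}u$ solves the vacuum equations with the coupling constants
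\begin{equation}\label{EqRedef}
1-c_+'=\zeta(1-c_+),\quad1+c_2'=\zeta(1+c_2),\quad1-c_-'=\zeta^{-1}(1-c_-),\quad\alpha'=\alpha .
\end{equation}
The quantities in \eqref{EqCouplings} and the $1$-form $a$ are unchanged, while $D^s$ and $D^a$ are multiplied by $\zeta^{-1/2}$ and $\zeta^{1/2}$. The tilt is multiplied by $\zeta^{1/2}$, so a slice of small tilt remains spacelike. The induced metric changes by $\Oi(r^{-2\gamma})$, and the connection changes by terms linear in $\nabla u$. Hence such a slice remains asymptotically flat and keeps its energy.

\end{document}
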